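\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbf{HH}}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[Morphisms from double loop spaces]{\bf Batalin-Vilkovisky morphisms from double loop spaces and invariant fundamental classes}
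\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a topological monoid $G$ act on a closed oriented manifold $M$. When $G$ has a homotopy inverse and $H_*(\Omega G)$ is torsion free, Menichi proved that the F\'elix--Thomas map
$$H_*(\Omega^2BG)\otimes\mathbb{H}_*(M)\rightarrow\mathbb{H}_*(LM)$$
and its restriction to $H_*(\Omega^2BG)$ are morphisms of Batalin-Vilkovisky algebras. We determine how far this extends. Let $R$ be a commutative ring spectrum, $(\C,\theta)$ an $R$-linear Calabi-Yau category and $X$ a simply connected space. We show that the morphisms of framed $E_2$-algebras from $R[\Omega^2X]$ to the Hochschild cochains of $\C$ are exactly the actions of $\Omega X$ on $\C$ fixing $\theta$. For an action on a manifold, the morphism from the double loop space is therefore framed if and only if the fundamental class is homotopy invariant. This can be arranged for all actions if and only if $R$ is a product of Eilenberg-Mac Lane spectra. Finally, the statement on the tensor product needs no hypothesis on $G$ if the tensor product is derived. Otherwise it is false over $\Z$, even for the monoid of self-equivalences of a simply connected manifold.
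\end{abstract}
\maketitle

\section{Introduction}
Throughout, $R$ is an $E_\infty$-ring spectrum, for instance an ordinary commutative ring $\Bbbk$. For a space $Z$, we write $R[Z]:=R\otimes\Sigma^\infty_+Z$ for its chains and $R^Z$ for its cochains.

By Getzler~\cite{Getzler}, the homology of a double loop space is a Batalin-Vilkovisky algebra. By Chas and Sullivan~\cite{CS}, so is the shifted homology $\mathbb{H}_*(LM):=H_{*+d}(LM)$ of the free loop space of a closed oriented $d$-manifold. An action of a topological monoid $G$ on $M$ links the two, through the map
$$\Theta:\Omega G\times M\rightarrow LM,\qquad \Theta(w,m)(t)=w(t)m.$$
F\'elix and Thomas~\cite{FT} showed that $\Theta$ induces a morphism of algebras. Our starting point is the following refinement.

\begin{theorem}[Menichi~\cite{Menichi}]\label{menichi}
Take coefficients in a principal ideal domain. Suppose that $G$ has a homotopy inverse and that $H_*(\Omega G)$ is torsion free.

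i) The algebra $H_*(\Omega G)\otimes\mathbb{H}_*(M)$ carries a Batalin-Vilkovisky operator for which $\Theta_*$ is a morphism of Batalin-Vilkovisky algebras to $\mathbb{H}_*(LM)$.

ii) The map $H_*(\Omega^2BG)\rightarrow\mathbb{H}_*(LM)$, $a\mapsto\Theta_*(a\times[M])$, is a morphism of Batalin-Vilkovisky algebras.
\end{theorem}

One would like this theorem to hold with no hypothesis on $G$, at the chain level, and in every homology theory. One would also like to know which morphisms out of a double loop space come from symmetries. We answer these questions. Two of the answers are negative, and in both cases we prove a corrected statement.

The chain level form of a Batalin-Vilkovisky algebra is a framed $E_2$-algebra, that is, an algebra over the framed little disks operad. The chains $R[\Omega^2X]$ are an example. By Brav and Rozenblyum~\cite{BR}, so are the Hochschild cochains $\HH^*(\C)$ of a category $\C$ with a Calabi-Yau structure $\theta$. String topology is the case of the category of local systems on $M$. An action of a connected group $G=\Omega X$ on $\C$ is the same thing as a morphism of $E_2$-algebras $\chi:R[\Omega^2X]\rightarrow\HH^*(\C)$~\cite[\S2]{Teleman}. Our main theorem extends Theorem~\ref{menichi} ii) to this setting and gives its converse.

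\begin{theorem}[Theorem~\ref{classification}]
Let $(\C,\theta)$ be a Calabi-Yau category over $R$ and let $X$ be a simply connected pointed space. The space of morphisms of framed $E_2$-algebras $R[\Omega^2X]\rightarrow\HH^*(\C)$ is equivalent to
$$\map_*\bigl(X,B\Aut(\C,\theta)\bigr).$$
For a given action of $G=\Omega X$ on $\C$, the ways of making $\chi$ a framed morphism are the ways of making $\theta$ a homotopy fixed point of $G$.
\end{theorem}

For manifolds, the two halves of Theorem~\ref{menichi} behave differently. Since $\Omega G$ only depends on the identity component of $G$, we may take $G$ path-connected.

\begin{theorem}[Theorems~\ref{criterion} and~\ref{derived}]\label{intro manifolds}
Let a path-connected topological monoid $G$ act on a closed connected manifold $M$ with an $R$-fundamental class $[M]$.

i) The algebra $R[\Omega G]\otimes_R R^M$ is always a framed $E_2$-algebra, and $\Theta$ always induces a framed morphism from it to $\Sigma^{-d}R[LM]$.

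ii) The morphism $\chi:R[\Omega^2BG]\rightarrow\Sigma^{-d}R[LM]$ can be made framed if and only if $[M]$ lifts to the homotopy fixed points $R[M]^{hG}$. If $R$ is an ordinary ring, $\chi$ is canonically framed.
\end{theorem}

The condition in ii) singles out ordinary homology.

\begin{theorem}[Theorem~\ref{ordinary}]
The spectrum $R$ is a product of Eilenberg-Mac Lane spectra if and only if every closed connected oriented manifold has an $R$-fundamental class for which $\chi$ can be made framed for all actions.
\end{theorem}

So the framed form of Theorem~\ref{menichi} ii) fails for the sphere spectrum and for $KO$, $KU$ and $MU$, however the orientations are chosen. Over $\Z$, it is the ordinary tensor product of Theorem~\ref{menichi} i) which cannot be kept. Let $aut_1M$ be the monoid of self-maps of $M$ homotopic to the identity.

\begin{theorem}[Theorem~\ref{torsion}]
For every prime $p$, there is a simply connected closed manifold $M$, whose homology has only $p$-torsion, such that the image of
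$$\Theta_*:H_*(\Omega\, aut_1M;\Z)\otimes\mathbb{H}_*(M;\Z)\rightarrow\mathbb{H}_*(LM;\Z)$$
is not stable under the Batalin-Vilkovisky operator.
\end{theorem}

\begin{remark}
The multiplicative side of these statements is known: see~\cite{CJ} for ring spectra and~\cite[\S2]{Teleman} for $E_2$-algebras. Teleman also explains, through the cobordism hypothesis, why fixed points of $G\times SO(2)$ are the data needed to gauge an oriented field theory. Bianchi~\cite{Bianchi} constructs string operations over $R$ which are natural for $R$-oriented equivalences. For ordinary coefficients, the sufficiency in Theorem~\ref{intro manifolds} ii) is a coherent version of Menichi's observation that classes of positive degree in $H_*(G)$ kill $[M]$. Our main tool is the description of framed $E_2$-algebras in~\cite{BR}, and the framed structure on $\Sigma^{-d}R[LM]$ is always the one defined there. We do not compare it with other chain models. Section~\ref{section torsion} uses only classical algebraic topology.
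\end{remark}

The paper is organized as follows.

{\bf Section 2:} We state the results on framed $E_2$-algebras and Hochschild chains that we quote.

{\bf Section 3:} We describe the framed $E_2$-algebra $\Omega^2BG$ by means of the homogeneous space $LG/G$.

{\bf Section 4:} We prove the main theorem, and a formula for the failure of $\chi$ to commute with the operator $B$.

{\bf Section 5:} We treat actions on manifolds.

{\bf Section 6:} We give two examples and characterize ordinary homology.

{\bf Section 7:} We construct the counterexample over $\Z$.

\section{Framed $E_2$-algebras and Calabi-Yau categories}
In Sections 2 to 6, categories are $\infty$-categories, spaces are homotopy types, groups are grouplike $E_1$-spaces, and limits, colimits, quotients and tensor products are derived. We denote by $j:\Omega Z\rightarrow LZ$ the inclusion, by $s:Z\rightarrow LZ$ the map to constant loops and by $ev:LZ\rightarrow Z$ the evaluation at $0$. Unless another group is named, equivariant means $S^1$-equivariant.

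A \emph{linear category} is a presentable category tensored over $R$-modules, and linear functors preserve colimits. It is \emph{dualizable} if it is so for the tensor product of linear categories; compactly generated categories are examples. A morphism of dualizable categories is a linear functor with a linear right adjoint. Proposition~\ref{recall} and Theorem~\ref{BR} below also hold with spaces in place of $R$-modules, compatibly with the functor $R[-]$.

\begin{proposition}\label{recall}
i) {\rm\cite[\S2.1]{BR}} If $A$ is an $E_2$-algebra, $\Mod_A$ is a monoidal linear category. The functor $A\mapsto\Mod_A$ has as right adjoint the functor sending a monoidal linear category to the endomorphisms of its unit. In particular $\HH^*(\C):=\End(id_\C)$ is an $E_2$-algebra, and morphisms $A\rightarrow\HH^*(\C)$ are actions of $\Mod_A$ on $\C$.

ii) {\rm\cite[Theorem 2.14]{HSS}, \cite[\S2.3]{BR}} Hochschild chains $\HH_*$ form a symmetric monoidal functor from dualizable categories to $R$-modules with a circle action. For an $E_2$-algebra $A$, the object $\HH_*(A):=\HH_*(\Mod_A)$ is an equivariant algebra. If $\Mod_A$ acts on $\C$, then $\HH_*(\C)$ is an equivariant $\HH_*(A)$-module, naturally in $A$ and $\C$.

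iii) {\rm\cite[\S3]{BZN}, \cite[\S4]{CCRY}} Let $\Loc(Z)$ be the category of local systems of $R$-modules on a space $Z$, covariant in $Z$ by left Kan extension. The functor $\Loc$ is symmetric monoidal and preserves colimits. There is a natural, symmetric monoidal and equivariant equivalence
$$\HH_*(\Loc(Z))\simeq R[LZ].$$
If $Z$ is pointed and connected, then $\Loc(Z)\simeq\Mod_{R[\Omega Z]}$, and the canonical map $R[\Omega Z]\rightarrow\HH_*(R[\Omega Z])$ is induced by $j$.
\end{proposition}

Let $X$ be simply connected and pointed, and let $G=\Omega X$. The monoidal category $\Loc(G)$ is generated by its unit, whose $E_2$-algebra of endomorphisms is $R[\Omega^2X]$. So $\Loc(G)\simeq\Mod_{R[\Omega^2X]}$ as monoidal categories. By i), an action of $G$ on $\C$ is then the same as a morphism of $E_2$-algebras
\begin{equation}\label{chi}
\chi:R[\Omega^2X]\rightarrow\HH^*(\C).
\end{equation}
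By iii), $\HH_*(R[\Omega^2X])\simeq R[LG]$ as equivariant algebras.

\begin{definition}
A \emph{triple} $(A,N,n)$ consists of an $E_2$-algebra $A$, an equivariant $\HH_*(A)$-module $N$ and a point $n$ of $N^{hS^1}$, such that the composite
$$A\rightarrow\HH_*(A)\buildrel{\cdot n}\over\rightarrow N$$
is an equivalence. A morphism $(A,N,n)\rightarrow(A',N',n')$ consists of a morphism of $E_2$-algebras $A\rightarrow A'$, an equivariant $\HH_*(A)$-linear map $\psi:N\rightarrow N'$ and a path from $\psi(n)$ to $n'$ in $N'^{\,hS^1}$.
\end{definition}

\begin{theorem}[Brav-Rozenblyum {\cite[\S1 and \S3]{BR}}]\label{BR}
The category of framed $E_2$-algebras is equivalent to the category of triples. The triple of $A$ is given by its underlying $E_2$-algebra, by the factorization homology $N=\int_{\mathbb{R}^2}A\simeq A$, with its rotation and its action of $\int_{S^1\times\mathbb{R}}A\simeq\HH_*(A)$, and by the unit.
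\end{theorem}

\begin{definition}
A \emph{Calabi-Yau category} of dimension $d$ is a dualizable category $\C$ with a point $\theta$ of $\Omega^{\infty+d}\HH_*(\C)^{hS^1}$ such that the cap product
$$D:\HH^*(\C)\rightarrow\Sigma^{-d}\HH_*(\C),\qquad\xi\mapsto\xi\cap\theta,$$
is an equivalence.
\end{definition}

Smooth Calabi-Yau categories in the usual sense are examples. The condition says that $(\HH^*(\C),\Sigma^{-d}\HH_*(\C),\theta)$ is a triple, so $\HH^*(\C)$ is a framed $E_2$-algebra.

If an $R$-module $N$ has a circle action, its operator $B:\Sigma N\rightarrow N$ is the action of the summand $\Sigma R$ of $R[S^1]$, the fibre of the augmentation. When $R=\Bbbk$, the homotopy groups of a framed $E_2$-algebra form a Batalin-Vilkovisky algebra with operator $B$~\cite{Getzler}.

\section{The circle action on a double loop space}
Let $X$ be simply connected and pointed, and let $G=\Omega X$. The constant loops $s:G\rightarrow LG$ form an equivariant morphism of groups, for the trivial circle action on $G$. So the circle acts on $LG/G\simeq\Omega G$, by the formula
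$$(t\cdot w)(u)=w(t+u)w(t)^{-1}.$$
Menichi~\cite[\S3]{Menichi} showed that this action is homotopic to the rotation of $\Omega^2X$. We need the following coherent statement.

\begin{proposition}\label{homogeneous}
Under the equivalence $\HH_*(\Omega^2X)\simeq LG$, the triple of the framed $E_2$-space $\Omega^2X$ is $(\Omega^2X,LG/G,\ast)$. Hence the triple of $R[\Omega^2X]$ is
$$\bigl(R[\Omega^2X],\ R[LG]\otimes_{R[G]}R,\ 1\otimes1\bigr).$$
\end{proposition}
\begin{proof}
As $X$ is simply connected, nonabelian Poincar\'e duality (\cite[\S5.5.6]{Lurie}, \cite[\S4]{AF}) identifies $\int_U\Omega^2X$ with the space of compactly supported maps $U\rightarrow X$. This is natural for embeddings of oriented surfaces $U$ and compatible with disjoint unions. So $H:=\int_{S^1\times\mathbb{R}}\Omega^2X$ is the group $\Omega LX$, and it acts on $N=\map((D^2,S^1),(X,\ast))$ by attaching a collar to the disk. This is the action of the loops of the base on the fibre, in the fibration of pointed $S^1$-spaces
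$$N\rightarrow\map(D^2,X)\rightarrow LX.$$
The total space is connected. Therefore $N\simeq H/K$ as pointed equivariant $H$-spaces, where $K=\Omega\map(D^2,X)$. The constant maps give an equivariant equivalence $X\rightarrow\map(D^2,X)$, so the circle acts trivially on the group $K$.

Now identify $H$ with $LG$ by Theorem~\ref{BR} and Proposition~\ref{recall} iii). We do not need to know that this is the obvious identification. Let $\iota:K\rightarrow LG$ be the resulting equivariant morphism of groups. By the definition of a triple, the composite $\Omega G\buildrel{j}\over\rightarrow LG\rightarrow LG/K$ is an equivalence. So the multiplication $\Omega G\times K\rightarrow LG$ is an equivalence. Dividing by $\Omega G$, we see that $ev\circ\iota:K\rightarrow G$ is an equivalence of groups.

The functor $L$ is right adjoint to the forgetful functor from groups with a circle action to groups, with counit $ev$. The two equivariant morphisms $\iota$ and $s\circ ev\circ\iota$ have the same composite with $ev$, so they are equivalent. Thus $LG/K\simeq LG/G$. The last assertion follows by applying $R[-]$.
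\end{proof}

\section{The framed morphisms from a double loop space}
Let $(\C,\theta)$ be a Calabi-Yau category of dimension $d$, let $X$ be simply connected and pointed, and let $G=\Omega X$. If $G$ acts on $\C$, then $G\times S^1$ acts on $\HH_*(\C)$ by functoriality.

\begin{definition}
Let $\Inv_G(\theta)$ be the fibre over $\theta$ of
$$\Omega^{\infty+d}\HH_*(\C)^{h(G\times S^1)}\rightarrow\Omega^{\infty+d}\HH_*(\C)^{hS^1}.$$
A \emph{framed structure} on the morphism $\chi$ of~(\ref{chi}) is a point of the fibre over $\chi$ of the forgetful map
$$\map_{fE_2}(R[\Omega^2X],\HH^*(\C))\rightarrow\map_{E_2}(R[\Omega^2X],\HH^*(\C)).$$
\end{definition}

Let $B\Aut(\C,\theta)$ be the component of $(\C,\theta)$ in the space of Calabi-Yau categories. A pointed map $X\rightarrow B\Aut(\C,\theta)$ is an action of $G$ on $\C$ together with a point of $\Inv_G(\theta)$.

\begin{theorem}\label{classification}
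There is an equivalence
$$\map_{fE_2}\bigl(R[\Omega^2X],\HH^*(\C)\bigr)\simeq\map_*\bigl(X,B\Aut(\C,\theta)\bigr)$$
over the space of actions of $G$ on $\C$. In particular, for each action, the space of framed structures on $\chi$ is equivalent to $\Inv_G(\theta)$.
\end{theorem}
\begin{proof}
Put $N=\Sigma^{-d}\HH_*(\C)$. An action of $G$ on $\C$ makes $N$ an equivariant module over $\HH_*(R[\Omega^2X])=R[LG]$, by restriction along $\HH_*(\chi)$. By the naturality in Proposition~\ref{recall} ii), this module is obtained by applying $\HH_*$ to the $\Loc(G)$-module $\C$.

We first check that the restriction of this module along $s:G\rightarrow LG$ is the functorial action of $G$ on $N$. For an algebra $\mathcal{A}$ in a symmetric monoidal category, the monoid $\map(1,\mathcal{A})$ acts on every $\mathcal{A}$-module, and symmetric monoidal functors preserve these actions. The action of $G$ on $\C$ comes from the morphism of monoids
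$$G=\map(\ast,G)\rightarrow\map(\Loc(\ast),\Loc(G)).$$
By Proposition~\ref{recall} iii), its composite with $\HH_*$ is the morphism of monoids
$$\map(\ast,G)\rightarrow\map^{S^1}(R[L\ast],R[LG])$$
given by the functor $R[L-]$. This is the inclusion of the constant loops, as claimed. The identification is natural in the action.

By Theorem~\ref{BR} and Proposition~\ref{homogeneous}, a framed morphism $R[\Omega^2X]\rightarrow\HH^*(\C)$ consists of an action of $G$ on $\C$, an equivariant $R[LG]$-linear map
$$\psi:R[LG]\otimes_{R[G]}R\rightarrow N,$$
and a path from $\psi(1\otimes1)$ to $\theta$ in $N^{hS^1}$. The element $1\otimes1$ is a homotopy fixed point of $G\times S^1$. So its image under $\psi$, with the given path, is a point of $\Inv_G(\theta)$. This defines a map from the left hand side of the theorem to the right hand side, over the space of actions.

It remains to see that it is an equivalence on the fibre over each action. The circle acts trivially on the algebra $R[G]$, so an equivariant $R[G]$-module is an $R$-module with an action of $G\times S^1$. By extension of scalars, evaluation at $1\otimes1$ is therefore an equivalence
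$$\map^{S^1}_{R[LG]}\bigl(R[LG]\otimes_{R[G]}R,N\bigr)\simeq\map^{S^1}_{R[G]}(R,N)=\Omega^\infty N^{h(G\times S^1)}.$$
It commutes with the maps of both sides to $\Omega^\infty N^{hS^1}$. Taking the fibres over $\theta$ ends the proof.
\end{proof}

We now isolate the part of this condition which is seen by the operator $B$. Keep the notation $N=\Sigma^{-d}\HH_*(\C)$. The evaluation $S^1\times\Omega G\rightarrow G$ gives the homology suspension $\sigma:\Sigma R[\Omega G]\rightarrow R[G]$. Let
$$\delta:\Sigma R[\Omega G]\buildrel{\sigma}\over\rightarrow R[G]\buildrel{\cdot\theta}\over\rightarrow N.$$
For a map $f$ from $\Sigma R[\Omega G]$ to an $R[LG]$-module $N'$, let $j*f$ be the convolution
$$\Sigma R[\Omega G]\buildrel{\Delta}\over\rightarrow R[\Omega G]\otimes_R\Sigma R[\Omega G]\buildrel{j\otimes f}\over\longrightarrow R[LG]\otimes_RN'\rightarrow N'.$$

\begin{proposition}\label{defect}
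Up to homotopy, $D\circ(B\chi-\chi B)=j*\delta$. The map $\chi$ commutes with $B$ up to homotopy if and only if $\delta$ is null. In particular, over a field, $\chi$ induces a morphism of Batalin-Vilkovisky algebras if and only if $\sigma_*(a)\cdot\theta=0$ in Hochschild homology for all $a\in H_*(\Omega G)$.
\end{proposition}
\begin{proof}
Rotating a pointed loop $w$ by $t$ gives the product $j(t\cdot w)\,s(w(t))$ in $LG$. The summand $\Sigma R$ of $R[S^1]$ is primitive, since the reduced diagonal $S^1\rightarrow S^1\wedge S^1$ is null. Hence
$$Bj=jB+j*(s\sigma)$$
as maps to $R[LG]$. This is the formula of Hepworth~\cite{Hepworth} and Menichi~\cite[\S4]{Menichi}. The map $\cdot\theta:R[LG]\rightarrow N$ is equivariant and $R[LG]$-linear. Its composite with $j$ is $D\chi$, by naturality of $A\rightarrow\HH_*(A)$. Applying it to the formula gives the first assertion. The operation $f\mapsto j*f$ is an additive bijection on homotopy classes, whose inverse is the convolution with $w\mapsto j(w)^{-1}$. The other assertions follow.
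\end{proof}

\section{Actions on manifolds}
Let $M$ be a closed connected $d$-manifold. An \emph{$R$-fundamental class} is a point $[M]$ of $\Omega^{\infty+d}R[M]$ which gives a generator of the local homology $R_*(M,M-x)$ at every $x$. By Poincar\'e duality with local coefficients, the cap product
\begin{equation}\label{PD}
-\cap[M]:\lim_M\Lambda\rightarrow\Sigma^{-d}\colim_M\Lambda
\end{equation}
is then an equivalence for every $\Lambda\in\Loc(M)$. We only use~(\ref{PD}) and the finiteness of $M$, so $M$ could be a finite Poincar\'e complex. The next lemma is well known; compare~\cite{Malm}.

\begin{lemma}\label{local}
For a space $F$, let $\Lambda_F$ be the local system of algebras $x\mapsto R[\Omega_xF]$. Naturally with respect to equivalences of spaces,
$$\HH^*(\Loc(F))\simeq\lim_F\Lambda_F,\qquad\HH_*(\Loc(F))\simeq R[LF]\simeq\colim_F\Lambda_F,$$
the first being an equivalence of $E_1$-algebras. The action of Hochschild cochains on constant loops is the cap product $(\lim\Lambda_F)\otimes_RR[F]\rightarrow\colim\Lambda_F$.
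\end{lemma}
\begin{proof}
Let $P_x\in\Loc(F)$ be the left Kan extension of $R$ from the point $x$, so that $\End(P_x)=\Lambda_F(x)$. Linear functors out of $\Loc(F)$, and their natural transformations, are determined by restriction along $x\mapsto P_x$. This gives the first equivalence. The second comes from the fibration $ev$. By Proposition~\ref{recall} iii), the trace $\End(P_x)\rightarrow\HH_*(\Loc(F))$ is the inclusion of the fibre over $x$. A cochain $\xi$ sends the trace of the identity of $P_x$ to the trace of $\xi_{P_x}$, naturally in $x$. Taking the colimit over $x$ gives the last assertion.
\end{proof}

By Lemma~\ref{local} and~(\ref{PD}), $\theta:=s_*[M]$ is a Calabi-Yau structure on $\Loc(M)$. So $\Sigma^{-d}R[LM]$ is a framed $E_2$-algebra. For $R=\Bbbk$, its homotopy is the Batalin-Vilkovisky algebra of Chas and Sullivan, up to the sign convention for $B$, by the main theorem of Malm~\cite{Malm}.

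Let $G$ be a path-connected topological monoid acting on $M$. Its homotopy type is a connected group, which acts on $\Loc(M)$. By Proposition~\ref{recall} iii), the resulting action of $R[LG]$ on $R[LM]$ is the pointwise action. So $\chi$ is the map $a\mapsto\Theta_*(a\times[M])$ of Theorem~\ref{menichi} ii).

\begin{theorem}\label{criterion}
The morphism $\chi:R[\Omega^2BG]\rightarrow\Sigma^{-d}R[LM]$ has a framed structure if and only if $[M]$ is in the image of $\pi_d(R[M]^{hG})\rightarrow\pi_dR[M]$. If $R=\Bbbk$ is an ordinary ring, $\chi$ has a canonical framed structure.
\end{theorem}
\begin{proof}
The map $s:M\rightarrow LM$ is $G\times S^1$-equivariant, for the trivial circle action on $M$. So it sends a lift of $[M]$ to $R[M]^{hG}$ to a point of $\Inv_G(\theta)$. Conversely, take a point of $\Inv_G(\theta)$, forget the circle action, and apply the $G$-equivariant map $ev:LM\rightarrow M$. Since $ev\circ s=id$, we get a lift of $[M]$. Theorem~\ref{classification} now gives the first assertion.

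If $R=\Bbbk$, then $M$ has no homology above degree $d$, so $\Omega^{\infty+d}\Bbbk[M]$ is discrete. As $G$ is connected, the space of lifts of $[M]$ is contractible.
\end{proof}

\begin{remark}
For a smooth action, fibrewise Atiyah duality restates the condition: the $R$-orientation of $TM$ extends to the vertical tangent bundle of $M_{hG}\rightarrow BG$.
\end{remark}

The tensor product needs no invariance of $[M]$.

\begin{theorem}\label{derived}
The $R$-module $\Sigma^{-d}R[\Omega G\times M]$ is a framed $E_2$-algebra, and $\Theta$ induces a morphism of framed $E_2$-algebras to $\Sigma^{-d}R[LM]$. The circle acts by $t\cdot(w,m)=(t\cdot w,w(t)m)$. Poincar\'e duality identifies the underlying $E_1$-algebra with $R[\Omega G]\otimes_RR^M$.
\end{theorem}
\begin{proof}
Let $q:M\rightarrow E:=M_{hG}$ be the projection and let $F_e$ be its fibre over $e$. The diagram $e\mapsto\Loc(F_e)$ has colimit $\Loc(M)$. The natural endofunctors of this diagram form a monoidal linear category, which acts on the diagram and on its colimit cocone. The endomorphisms of its unit are the $E_2$-algebra
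$$A=\lim_{e\in E}\HH^*(\Loc(F_e)).$$
By Proposition~\ref{recall}, we get a morphism of $E_2$-algebras $\varphi:A\rightarrow\HH^*(\Loc(M))$ and an equivariant $\HH_*(A)$-linear map
$$\psi:N:=\colim_{e\in E}R[LF_e]\rightarrow R[LM].$$

We identify $\psi$. We have $M\times_EM\simeq G\times M$, with the diagonal corresponding to $\{1\}\times M$. So $F_{q(m)}\rightarrow M$ is the orbit map $G\rightarrow M$, $g\mapsto gm$. Taking the quotient by $G$ gives $\colim_ELF_e\simeq LG\times_GM$, with the circle rotating $LG$, and with $[l,m]$ sent to the loop $t\mapsto l(t)m$. Since $LG\simeq\Omega G\times G$ as right $G$-spaces, $LG\times_GM\simeq\Omega G\times M$. Under this equivalence the circle action is the one in the statement, and $\psi$ is induced by $\Theta$.

The constant loops give an equivariant map $M=\colim_EF_e\rightarrow\colim_ELF_e$. It sends $[M]$ to a point $n$ of $(\Sigma^{-d}N)^{hS^1}$ with $\psi(n)=\theta$. Let $\Lambda$ be the local system of algebras $m\mapsto R[\Omega_mF_{q(m)}]$ on $M$. Applying Lemma~\ref{local} to the spaces $F_e$, we find
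$$A\simeq\lim_M\Lambda,\qquad N\simeq\colim_M\Lambda,$$
and that the action on $n$ is the cap product with $[M]$. By~(\ref{PD}), $(A,\Sigma^{-d}N,n)$ is a triple. By construction, $\varphi$ and $\psi$ form a morphism of triples. Theorem~\ref{BR} gives the framed algebra and the framed morphism.

Finally, the equivalence $M\times_EM\simeq G\times M$ shows that $\Lambda$ is the constant system of algebras $R[\Omega G]$. As $M$ is finite, $A\simeq R[\Omega G]\otimes_RR^M$ as $E_1$-algebras.
\end{proof}

\begin{corollary}\label{homology}
Take coefficients in any commutative ring $\Bbbk$, and let $M$ be $\Bbbk$-oriented. Then $H_{*+d}(\Omega G\times M)$ is a Batalin-Vilkovisky algebra, and
$$H_{*+d}(\Omega G\times M)\rightarrow\mathbb{H}_*(LM)\quad\text{and}\quad H_*(\Omega^2BG)\rightarrow\mathbb{H}_*(LM)$$
are morphisms of Batalin-Vilkovisky algebras. If $\Bbbk$ is a principal ideal domain, Theorem~\ref{menichi} i) holds as soon as $\operatorname{Tor}_1^\Bbbk(H_*(\Omega G),H_*(M))=0$.
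\end{corollary}
\begin{proof}
Take homotopy groups in Theorems~\ref{criterion} and~\ref{derived}, and use the K\"unneth theorem.
\end{proof}

\section{Some examples, and ordinary homology}
The obstruction can already be seen on homotopy groups.

\begin{example}
Let $G=S^1$ rotate $M=S^2$, and let $\gamma\in\pi_0\Omega G$ be the generator. Use a pole as base point. The $G$-equivariant projection $R[S^2]\rightarrow R\otimes\Sigma^\infty S^2$ sends any fundamental class to a generator. On the target, $\sigma_*(\gamma)$ acts by the image of the generator of $\pi_1SO(2)$ under the $J$-homomorphism, that is, by the Hopf element $\eta$. By Proposition~\ref{defect},
$$D\bigl(B\chi(\gamma)-\chi(B\gamma)\bigr)=j(\gamma)\cdot s_*\bigl(\sigma_*(\gamma)\cdot[M]\bigr).$$
This is not zero if $\eta\neq0$ in $\pi_1R$. So in stable homotopy and in real $K$-theory, $\chi$ does not commute with $B$, for any choice of $[M]$. For the role of $\eta$ in the operator of $\Omega^2X$ itself, see~\cite{GM}.
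\end{example}

\begin{example}
Over $\mathbb{Q}$, the condition of Theorem~\ref{classification} is a real restriction on actions on $\Loc(M)$. By~\cite[\S5]{Menichi}, $\mathbb{H}_*(LS^3;\mathbb{Q})=\mathbb{Q}[u]\otimes\Lambda(x)$ with $|u|=2$, $|x|=-3$ and $B(u^2x)=\pm2u$. The class $u^2x$ lies in
$$\pi_1\HH^*(\Loc(S^3))\cong\pi_3B\Aut(\Loc(S^3)).$$
It defines an action of $\Omega S^3$ on $\Loc(S^3)$ for which $\chi$ sends the generator of $H_1(\Omega^2S^3;\mathbb{Q})$ to $u^2x$. Since $H_2(\Omega^2S^3;\mathbb{Q})=0$, the map $\chi$ does not commute with $B$.
\end{example}

\begin{theorem}\label{ordinary}
The following conditions on $R$ are equivalent.

a) As a spectrum, $R$ is a product of Eilenberg-Mac Lane spectra.

b) Every closed connected oriented manifold has an $R$-fundamental class such that $\chi$ has a framed structure for every action.

c) For infinitely many $d$, the sphere $S^d$ has an $R$-fundamental class such that $\chi$ has a framed structure for $G=aut_1S^d$.
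\end{theorem}
\begin{proof}
Assume a). Then the spectrum $R$ admits an $H\Z$-module structure, so its unit extends to a map of spectra $H\Z\rightarrow R$. The induced map $\Z[M]\rightarrow R[M]$ is $G$-equivariant and sends the integral fundamental class to an $R$-fundamental class. The integral class lifts to the homotopy fixed points, hence so does its image. Theorem~\ref{criterion} gives b). Clearly b) implies c).

Assume c). We use the classical criterion that a spectrum $Y$ is a product of Eilenberg-Mac Lane spectra if all its Hurewicz maps $\pi_iY\rightarrow H_i(Y;\Z)$ are split injective. Indeed, retractions of these maps give an equivalence
$$Y\rightarrow H\Z\otimes Y\simeq\prod_i\Sigma^iH(H_i(Y;\Z))\rightarrow\prod_i\Sigma^iH(\pi_iY).$$

Let $d\geq1$ be as in c), and let $SF_d\subset aut_1S^d$ be the connected monoid of pointed maps of degree one. By Theorem~\ref{criterion}, the fundamental class is a homotopy fixed point of $SF_d$. Project it to $R\otimes\Sigma^\infty S^d$. We get an $SF_d$-equivariant equivalence $R\simeq R\otimes\Sigma^{\infty-d}S^d$. Its inverse gives a map from the Thom spectrum
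$$T_d:=(\Sigma^{\infty-d}S^d)_{hSF_d}\rightarrow R$$
whose restriction to the bottom cell is invertible in $\pi_0R$. After rescaling, this restriction is $1$.

The colimit of the $T_d$ is the Thom spectrum $MSF$ of the universal oriented stable spherical fibration, and $\pi_0T_d\cong\pi_0MSF\cong\Z$. The spectrum $H\Z$ is the Thom spectrum of an oriented stable spherical fibration~\cite{CMT}. So there is a map $H\Z\rightarrow MSF$ of degree one on the bottom cell. Choose a cell structure of finite type on $H\Z$. Each skeleton $H\Z^{(n)}$ maps into some $T_d$ as above. Therefore the unit of $R$ extends over every $H\Z^{(n)}$.

The skeleta are connective, so the same is true for the connective cover $r$ of $R$. Using the product of $r$, we see that $r\rightarrow H\Z^{(n)}\otimes r$ has a retraction. For $n>i+1$ we have $\pi_i(H\Z^{(n)}\otimes r)=H_i(r;\Z)$. By the criterion, $r$ is a product of Eilenberg-Mac Lane spectra. So the unit of $r$, and hence that of $R$, extends over all of $H\Z$. Then $R\rightarrow H\Z\otimes R$ has a retraction, and the criterion gives a).
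\end{proof}

\section{A counterexample with torsion}\label{section torsion}
In this section, coefficients are in $\Z$ unless stated otherwise, and signs play no role.

\begin{theorem}\label{torsion}
Let $p$ be a prime. There is a simply connected closed smooth manifold $M$ of dimension $34$, whose homology has only $p$-torsion, with the following property. For $G=aut_1M$ and for $G=\Diff(M)$, the image $\mathcal{I}$ of
$$\Theta_*:H_*(\Omega G)\otimes H_*(M)\rightarrow H_*(LM)$$
is not stable under $B$. So no operator on $H_*(\Omega G)\otimes\mathbb{H}_*(M)$ makes $\Theta_*$ a morphism of Batalin-Vilkovisky algebras.
\end{theorem}

We begin with a lemma valid for any action. Let $e:S^1\times LM\rightarrow M$ be the evaluation and let $\tau$ generate $H^1(S^1)$. For $\xi\in H^n(M)$, define $\bar\xi\in H^{n-1}(LM)$ by
$$e^*\xi=1\times ev^*\xi+\tau\times\bar\xi.$$
For $a\in H_i(\Omega G)$, let $\partial_a\xi:=\Theta^*\bar\xi/a\in H^{n-1-i}(M)$, where $/$ is the slant product.

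\begin{lemma}\label{slant}
i) For $v\in H^*(LM)$ and $x\in H_*(M)$,
$$ev_*\bigl(v\cap\Theta_*(a\times x)\bigr)=\pm(\Theta^*v/a)\cap x.$$

ii) $\partial_a(\xi\xi')=\pm(\partial_a\xi)\xi'\pm\xi(\partial_a\xi')$.

iii) If $\mathcal{I}$ is stable under $B$, it is stable under $\bar\xi\cap-$ for every $\xi\in H^*(M)$.
\end{lemma}
\begin{proof}
The composite $ev\circ\Theta$ is the projection to $M$. So i) is the usual relation between slant and cap products. Since $e^*$ is multiplicative, $\overline{\xi\xi'}=\bar\xi\,ev^*\xi'\pm ev^*\xi\,\bar\xi'$, and ii) follows from the $H^*(M)$-linearity of the slant product. The composite of the rotation $S^1\times LM\rightarrow LM$ with $ev$ is $e$. Capping $e^*\xi$ with $[S^1]\times y$ therefore gives
$$ev^*\xi\cap By=\pm B(ev^*\xi\cap y)\pm\bar\xi\cap y.$$
Moreover $\mathcal{I}$ is stable under $ev^*\xi\cap-$, because $ev^*\xi\cap\Theta_*(a\times x)=\pm\Theta_*(a\times(\xi\cap x))$. This proves iii).
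\end{proof}

\begin{proof}[Proof of Theorem~\ref{torsion}]
\emph{Step 1: the manifold.}
Consider the Moore spaces $Q=S^2\cup_pe^3$ and $P=S^3\cup_pe^4$, with generators $\alpha\in H^2(Q;\mathbb{F}_p)$ and $\zeta\in H^3(P;\mathbb{F}_p)$. Let $\beta$ be the mod $p$ Bockstein. The complex $Q\wedge P$ has dimension $7$ and the map $S^6\rightarrow K(\Z,6)$ is $7$-connected. So there is a pointed map $\mu:Q\wedge P\rightarrow S^6$ which pulls back the generator to the integral Bockstein of $\alpha\times\zeta$. The reduction of this class mod $p$ is $\beta\alpha\times\zeta+\alpha\times\beta\zeta$.

Let $Y$ be the double of a smooth regular neighbourhood of $P$ in $\mathbb{R}^{10}$. It is a simply connected closed $10$-manifold whose homology has only $p$-torsion. There are maps $i:P\rightarrow Y$ and $\rho:Y\rightarrow P$ with $\rho i\simeq id$. We may assume that $\rho$ sends a neighbourhood of a closed disk $U\subset Y$ to the base point.

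Let $\Gamma$ be the group of smooth maps $Y\rightarrow SO(8)$ equal to $1$ on $U$. It acts on $Y\times S^7$ by $g(y,v)=(y,g(y)v)$. View $S^7$ as the unit octonions, pointed at $1$, and let $\ell:S^7\rightarrow SO(8)$ be given by left multiplication. After smoothing in the variable $y$, the formula
$$(t,q,y)\mapsto\ell\bigl(\Sigma\mu(t,q,\rho(y))\bigr)$$
defines a map $f:Q\rightarrow\Omega\Gamma$.

The group $\Gamma\times\Gamma$ acts on $M'=(Y\times S^7)^2$ and fixes $(U\times S^7)^2$ pointwise. Form
$$M=M'\,\#\,(S^2\times S^{32}),$$
using a ball in the interior of $(U\times(S^7-\{1\}))^2$. The action extends to $M$ by the identity. So $f\times f$ gives a map $Q\times Q\rightarrow\Omega G$, for both choices of $G$. The map $(x_1,x_2)\mapsto(i(x_1),1,i(x_2),1)$ misses the ball and defines $\iota:P\times P\rightarrow M$.

Let $z_1,z_2\in H^7(M)$ come from the two factors $S^7$ of $M'$, and let $\kappa\in H^2(M)$ come from $S^2$. Then $z_2\kappa=0$ and $\kappa$ has infinite order. Define
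$$\Phi:H_{33}(LM)\rightarrow H^7(P\times P)$$
by applying $\iota^*$ to the Poincar\'e dual of $ev_*(\bar z_2\cap y)\in H_{27}(M)$.

\emph{Step 2: $\Phi$ vanishes on $\mathcal{I}\cap H_{33}(LM)$.}
This group is generated by the classes $y=\Theta_*(a\times(\xi\cap[M]))$ with $a\in H_k(\Omega G)$ and $\xi\in H^{k+1}(M)$. By Lemma~\ref{slant} i),
$$\Phi(y)=\pm\iota^*(\partial_az_2)\,\iota^*\xi,\qquad\partial_az_2\in H^{6-k}(M).$$
If $k>6$, then $\partial_az_2=0$. If $k=6$, then $\partial_az_2$ is an integer, and $\partial_a\kappa=0$ for degree reasons. Lemma~\ref{slant} ii) applied to $z_2\kappa=0$ gives $(\partial_az_2)\kappa=0$, so again $\partial_az_2=0$. If $k\leq5$, the two factors have positive degrees adding up to $7$. One of them has degree $1$, $2$ or $3$, and the integral cohomology of $P\times P$ vanishes in these degrees. In every case $\Phi(y)=0$.

\emph{Step 3: a class on which $\Phi$ does not vanish.}
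By the K\"unneth theorem, $H_5(Q\times Q)=\operatorname{Tor}(\Z/p,\Z/p)=\Z/p$. Let $b$ be a generator, let $a\in H_5(\Omega G)$ be its image, and put
$$y=\bar z_1\cap\Theta_*(a\times[M])\in H_{33}(LM).$$
By Lemma~\ref{slant} i), $\Phi(y)=\pm(c_1c_2)/b$, where $c_k$ is the pullback of $\bar z_k$ to $Q\times Q\times P\times P$. The composite
$$S^1\times Q\times Q\times P\times P\rightarrow M\rightarrow M'\rightarrow S^7$$
with the projection to the $k$-th sphere is homotopic to $\Sigma\mu(t,q_k,x_k)$, because $\ell(v)1=v$. So $c_k\equiv\pm(\beta\alpha_k\,\zeta_k+\alpha_k\,\beta\zeta_k)$ mod $p$, where the index tells from which factor a class comes. Therefore, mod $p$,
$$\Phi(y)\equiv\pm\langle\beta\alpha_1\,\alpha_2,b\rangle\,\zeta_1\,\beta\zeta_2\pm\langle\alpha_1\,\beta\alpha_2,b\rangle\,\beta\zeta_1\,\zeta_2.$$
The classes $\beta\alpha_1\,\alpha_2$ and $\alpha_1\,\beta\alpha_2$ form a basis of $H^5(Q\times Q;\mathbb{F}_p)$, and the reduction of $b$ is not zero. So the two coefficients are not both zero. The classes $\zeta_1\,\beta\zeta_2$ and $\beta\zeta_1\,\zeta_2$ are linearly independent. Hence $\Phi(y)\neq0$.

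By Step 2, $y\notin\mathcal{I}$. Since $\Theta_*(a\times[M])\in\mathcal{I}$, Lemma~\ref{slant} iii) shows that $\mathcal{I}$ is not stable under $B$.
\end{proof}

By Corollary~\ref{homology}, the image of the whole of $H_*(\Omega G\times M)$ is stable under $B$. In this example, the operator thus sends a cross product to a class with a nonzero $\operatorname{Tor}$ component, and this component is detected in $H_*(LM)$.

\begin{thebibliography}{99}
\bibitem{AF} D. Ayala and J. Francis, \emph{Factorization homology of topological manifolds}, J. Topol. \textbf{8} (2015), 1045--1084.
\bibitem{BZN} D. Ben-Zvi and D. Nadler, \emph{Nonlinear traces}, arXiv:1305.7175.
\bibitem{Bianchi} A. Bianchi, \emph{String topology and graph cobordisms}, arXiv:2511.14978.
\bibitem{BR} C. Brav and N. Rozenblyum, \emph{The cyclic Deligne conjecture and Calabi-Yau structures}, arXiv:2305.10323.
\bibitem{CCRY} S. Carmeli, B. Cnossen, M. Ramzi and L. Yanovski, \emph{Characters and transfer maps via categorified traces}, arXiv:2210.17364.
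\bibitem{CS} M. Chas and D. Sullivan, \emph{String topology}, arXiv:math/9911159.
\bibitem{CMT} F. R. Cohen, J. P. May and L. R. Taylor, \emph{$K(\Z,0)$ and $K(Z_2,0)$ as Thom spectra}, Illinois J. Math. \textbf{25} (1981), 99--106.
\bibitem{CJ} R. L. Cohen and J. D. S. Jones, \emph{Gauge theory and string topology}, Bol. Soc. Mat. Mex. \textbf{23} (2017).
\bibitem{FT} Y. F\'elix and J.-C. Thomas, \emph{Monoid of self-equivalences and free loop spaces}, Proc. Amer. Math. Soc. \textbf{132} (2004), 305--312.
\bibitem{GM} G. Gaudens and L. Menichi, \emph{Batalin-Vilkovisky algebras and the $J$-homomorphism}, arXiv:0707.3103.
\bibitem{Getzler} E. Getzler, \emph{Batalin-Vilkovisky algebras and two-dimensional topological field theories}, Comm. Math. Phys. \textbf{159} (1994), 265--285.
\bibitem{Hepworth} R. Hepworth, \emph{String topology for Lie groups}, J. Topol. \textbf{3} (2010), 424--442.
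\bibitem{HSS} M. Hoyois, S. Scherotzke and N. Sibilla, \emph{Higher traces, noncommutative motives, and the categorified Chern character}, Adv. Math. \textbf{309} (2017), 97--154.
\bibitem{Lurie} J. Lurie, \emph{Higher algebra}, 2017.
\bibitem{Malm} E. J. Malm, \emph{String topology and the based loop space}, arXiv:1103.6198.
\bibitem{Menichi} L. Menichi, \emph{A Batalin-Vilkovisky algebra morphism from double loop spaces to free loops}, Trans. Amer. Math. Soc. \textbf{363} (2011), 4443--4462.
\bibitem{Teleman} C. Teleman, \emph{Gauge theory and mirror symmetry}, arXiv:1404.6305.
\end{thebibliography}
\end{document}
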